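\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}

\begin{document}

\title{Holomorphic forms and the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann and Ottem proved that a smooth projective variety $X$ with homologically big diagonal has $H^{k,0}(X)=0$ for $k>0$. We simplify their proof by comparing the diagonal with a single fiber $X\times\{x\}$. The argument needs neither resolution of singularities nor Hodge theory, and it works under a strictly weaker hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic form on a projective variety $X$ limits how positive the diagonal $\Delta_X\subset X\times X$ can be. Curves already show this. On $\mathbb P^1\times\mathbb P^1$ the diagonal is homologous to a sum of two fibers, while in positive genus no effective cycle homologous to the diagonal contains a fiber. In this note we show that the same obstruction accounts for the following theorem in every dimension.

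\begin{thrm}[{Lehmann--Ottem \cite[Theorem 1.1]{LO}}]\label{bigthrm}
Suppose that the diagonal of a smooth complex projective variety $X$ is homologically big. Then $H^{k,0}(X)=0$ for every $k>0$.
\end{thrm}

\subsection*{Subtracting a fiber}
A big class stays effective when it is moved slightly in any algebraic direction. We need only one direction, the one that also appears in the decomposition of the diagonal of Bloch and Srinivas \cite{BS}.

\begin{thrm}\label{fiberthrm}
Let $X$ be a smooth complex projective variety and let $F=X\times\{x\}$ for a point $x\in X$. Suppose that for some $\epsilon>0$ the homology class $[\Delta_X]-\epsilon[F]$ is a limit of effective classes. Then $X$ has no non-zero holomorphic form of positive degree.
\end{thrm}

This hypothesis is strictly weaker than homological bigness (Lemma \ref{biglem} and Example \ref{quadric}).

\subsection*{Earlier work}
The idea of testing a big class against $\tau\wedge\bar\tau$, for a holomorphic form $\tau$, comes from Voisin \cite[\S2]{Voisin} and Fu \cite[Lemma 3.3]{Fu}. Lehmann and Ottem apply it to the difference of the two pullbacks to $X\times X$ of a form on $X$. They subtract a power $h^n$ of an ample class from the diagonal and then use the Hodge--Riemann relations twice. The first use is on a resolution of each subvariety of $X\times X$, where the pulled-back K\"ahler form may degenerate. The second gives strict positivity against $h^n$.

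Their proof is already short, and ours is a simplification of it rather than an independent method: the test form is theirs. There are three changes.
\begin{itemize}
\item We subtract a fiber instead of $h^n$. The holomorphic form on $X\times X$ restricts on the fiber to the form we started with, so strict positivity is immediate.
\item We check non-negativity at smooth points, by the sum-of-squares formula \eqref{squares}. This removes the resolutions, primitive classes and the global Hodge--Riemann relations. Pointwise arguments of this kind are standard; they appear in \cite{DELV} and, for $(1,1)$-classes, in \cite[Theorem 3.3]{LO}.
\item We take a holomorphic form of the largest possible degree, which makes it closed automatically.
\end{itemize}

\section{Background}

Varieties are irreducible and defined over $\mathbb C$. We fix a smooth projective variety $X$ of dimension $n\geq1$ and write $\pi_1,\pi_2\colon X\times X\to X$ for the projections. Every class in $H^{k,0}(X)$ is represented by a holomorphic $k$-form, so it suffices to study such forms.

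We use the usual description of the class of a subvariety (\cite{Lelong}; \cite[Ch.~0, \S\S2 and 4]{GH}). If $W\subset X\times X$ is an $n$-dimensional subvariety and $\beta$ is a smooth closed $2n$-form on $X\times X$, then the integral of $\beta$ over the smooth locus of $W$ converges, and
\begin{equation}\label{pairing}
\beta\cdot[W]=\int_{W_{\mathrm{reg}}}\beta .
\end{equation}
Here the left side is the pairing of de Rham cohomology with homology.

\subsection{Big homology classes}
A class in $H_{2n}(X\times X,\mathbb R)$ is \emph{effective} if it is a non-negative combination of classes of subvarieties. The diagonal is \emph{homologically big} if $[\Delta_X]$ is an interior point of the effective cone, inside the span of the algebraic classes \cite[Definition 2.3]{LO}. The introduction of \cite{LO} words the condition differently: $[\Delta_X]$ is the sum of an effective class and a product $H_1\cdots H_n$ of ample $\mathbb Q$-divisors on $X\times X$. We allow either version.

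\begin{lem}\label{biglem}
If $\Delta_X$ is homologically big, then $[\Delta_X]-\epsilon[F]$ is effective for some $\epsilon>0$.
\end{lem}

\begin{proof}
For the first version this is immediate, as $[F]$ is algebraic. For the second, choose $m>0$ so that each $mH_j$ is integral and $\mathcal I_F(mH_j)$ is globally generated. General divisors $D_j\in|mH_j|$ containing $F$ meet properly away from $F$. Since $F$ has codimension $n$, they meet properly everywhere, and $F$ is a component of the intersection. Hence $H_1\cdots H_n-m^{-n}[F]$ is effective.
\end{proof}

\section{Vanishing of holomorphic forms}

Let $\eta$ be a $(k,0)$-form and $\omega$ a positive $(1,1)$-form on an $n$-dimensional complex manifold. At a given point, choose coordinates with $\omega=\sum_j i\,dz_j\wedge d\bar z_j$ and write $\eta=\sum_I\eta_I\,dz_I$. Then
\begin{equation}\label{squares}
i^{k^2}\eta\wedge\bar\eta\wedge\omega^{n-k}
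=(n-k)!\,\Big(\sum_I|\eta_I|^2\Big)\prod_{j=1}^n i\,dz_j\wedge d\bar z_j .
\end{equation}
Indeed, $dz_I\wedge d\bar z_J\wedge\omega^{n-k}$ vanishes for $I\ne J$, and $i^{k^2}dz_I\wedge d\bar z_I=\prod_{j\in I}i\,dz_j\wedge d\bar z_j$.

\begin{proof}[Proof of Theorem \ref{fiberthrm}]
Suppose not, and let $\sigma\neq0$ be a holomorphic form on $X$ of the largest possible degree $k>0$. Then $d\sigma=0$, because $d\sigma$ is holomorphic of degree $k+1$. Let $\omega$ be the Fubini--Study form of a projective embedding of $X\times X$, and set
\[
\tau=\pi_1^*\sigma-\pi_2^*\sigma,\qquad
\beta=i^{k^2}\tau\wedge\bar\tau\wedge\omega^{n-k}.
\]
The form $\beta$ is real and closed. By \eqref{pairing} and \eqref{squares}, every $n$-dimensional subvariety $W$ satisfies $\beta\cdot[W]\geq0$, with equality exactly when $\tau$ restricts to zero on $W_{\mathrm{reg}}$. In particular $\beta$ is non-negative on limits of effective classes. But $\tau|_{\Delta_X}=0$ and $\tau|_F=\sigma\ne0$, so
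\[
\beta\cdot\big([\Delta_X]-\epsilon[F]\big)=-\epsilon\,\beta\cdot[F]<0,
\]
a contradiction.
\end{proof}

Together with Lemma \ref{biglem}, this proves Theorem \ref{bigthrm}.

\begin{exmple}\label{quadric}
Let $X=\mathbb P^1\times\mathbb P^1$, and let $A$ and $B$ be lines in the two rulings. Then
\[
[\Delta_X]-[F]=[\{x\}\times X]+[A\times B]+[B\times A],
\]
so the hypothesis of Theorem \ref{fiberthrm} holds with $\epsilon=1$. On the other hand, $[A\times A]$ is a product of basepoint free divisors, so it pairs non-negatively with every effective class. It has intersection number $1$ with $B\times B$ and $0$ with $\Delta_X$. Thus $\Delta_X$ is not homologically big.
\end{exmple}

\section{Questions}

The class of $\beta$ need not be algebraic, so this proof, like the one in \cite{LO}, uses homological rather than numerical equivalence.

\begin{ques}
Can one prove, without assuming the standard conjectures, that Theorem \ref{fiberthrm} remains true when $[\Delta_X]-\epsilon[F]$ is only pseudoeffective as a numerical class?
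\end{ques}

\end{document}
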